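\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage,algorithm}
\usepackage[noend]{algorithmic}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\miss}{\operatorname{miss}}
\newcommand{\OPT}{\mathrm{OPT}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\eps}{\epsilon}

\begin{document}
\title{Approximately optimal schedules for security games\\ with arbitrary travel times and several defenders}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the security game of Kempe, Schulman and Tamuz. An attacker who knows the defenders' mixed strategy picks a target and a duration, and is paid only if no defender interrupts him. The game was solved for one defender, linear utilities, unit travel times and no dominant target. Removing each of these assumptions was left open.

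We remove all four at once. For $k$ defenders, any metric of travel times, and any concave utility at each target, we give a polynomial-time $O(k^5\log^4 2k)$-approximation. The ratio does not depend on the number of targets, their values or their distances, so it is constant for every fixed $k$. The best guarantee stated previously was $O(\log n)$, for one defender and linear utilities. We know of none for two defenders.

Behind this result is a theorem about all patrols: the waiting-time distributions that $k$ defenders can achieve can be approximated in polynomial time, up to an error $\eps$ in probability and a factor $\mathrm{poly}(k/\eps)$ in time. It also yields guarantees for non-concave utilities and for average waiting times.

Finally, for unit travel times and linear utilities, we solve the game exactly, for every $k$ and all target values.
\end{abstract}

\section{Introduction}

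Rangers who protect a reserve, or guards who protect a city, spend much of their time traveling. They work in teams, and the sites they protect differ in value, in location, and in how quickly an intruder does damage there. A model of patrolling should allow for all of this.

Kempe, Schulman and Tamuz~\cite{KST} proposed a zero-sum game which, in its general form, is the following. There are $n$ targets in a metric space, and $k$ defenders who move at unit speed. The defenders commit to a joint random schedule. The attacker knows its distribution, but not its realization. He selects a target $v$, a start time and a duration $t$. He receives $u_v(t)$ if no defender is at $v$ during the attack, and nothing otherwise.

An optimal strategy was found in~\cite{KST} for the case in which $k=1$, all distances are equal, $u_v(t)=\alpha_vt$, and no target has more than half of the total value. General metrics, several defenders, other utility functions and dominant targets were all posed there as open problems.

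With several defenders, a new difficulty appears. Suppose that two defenders guard two valuable targets close to each other, while a cheap target lies far away. An occasional trip to the cheap target may be affordable only because the second defender covers for the first, by shuttling between the two valuable targets. In a larger team, the covering trips may need cover themselves, and so on. A good strategy must coordinate nested rare events over many time scales, and the attacker is free to aim at any one of these scales.

\subsection{Our Main Result}

We allow any utility of the form $u_v(t)=\min_i(\beta_{v,i}+\alpha_{v,i}t)$ for $t>0$, given by finitely many non-negative rational coefficients. These are the non-negative, non-decreasing, concave, piecewise linear functions. They include the linear, capped and instantaneous utilities discussed in~\cite{KST}.

\begin{theorem}\label{thm:main}
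There is a polynomial-time algorithm which, given a metric, concave utilities and a number $k$, computes a strategy for $k$ defenders that holds the attacker to $O(k^5\log^4 2k)$ times the value of the game.
\end{theorem}

The algorithm uses no extra defenders and no extra speed, and its running time is polynomial in $k$ as well. We have not optimized the ratio, and we do not know whether it needs to depend on $k$ at all.

The proof organizes $O(k)$ of the targets in a tree of clusters, one level per time scale. In each time step of its own scale, a cluster randomly splits its defenders among its children. A linear program chooses the probabilities. To know whether a target is served often enough during a rare shortage of defenders, the program would seem to need the outcomes of all the splits above a cluster, and there are exponentially many combinations.

We avoid this by declaring one split \emph{routine} for each cluster and each number of defenders. A run of routine splits is determined by where it began, so it is cheap to remember. Any other split can be made to free a defender briefly, at almost no cost to the children. That defender makes the visits for which the history was needed, after which the history can be forgotten. The routine splits depend on the solution of the program, and we find the two together with the ellipsoid method.

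\subsection{Other Utilities and Objectives}

Write $\miss(v,t)$ for the probability that $v$ is unvisited throughout an interval of length $t$, for the worst such interval. A \emph{requirement} $(v,t,\phi)$ asks that $\miss(v,t)\le\phi$. Deciding whether a list of requirements can be met is at least as hard as the Traveling Salesman Problem. Our method decides it approximately.

\begin{theorem}\label{thm:req}
Given a metric, a number $k$, a list of requirements and $\eps>0$, one can, in time polynomial in the input size and $1/\eps$, either correctly report that $k$ defenders cannot meet the requirements, or compute a strategy for $k$ defenders with $\miss(v,Kt)\le\phi+\eps$ for every requirement $(v,t,\phi)$. Here, $K=\mathrm{poly}(k/\eps)$.
\end{theorem}

This covers attacks that take time to set up. Suppose that each $u_v$ is a non-decreasing, right-continuous step function with values in $[0,1]$ that starts at $0$. Holding the attacker to $V$ is then a list of requirements, one per jump. Trying all multiples of $\eps$ for $V$, we compute a strategy with which defenders who are $K$ times faster concede at most $2\eps$ more than the value of the original game.

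The method also applies when incidents are random rather than adversarial. For a stationary strategy, let $W_v$ be the time from $0$ until the next visit to $v$.

\begin{theorem}\label{thm:avg}
For any metric and weights $\alpha_v>0$, minimizing $\sum_v\alpha_v\E[W_v]$ over stationary strategies for $k$ defenders has a polynomial-time $O(k^5\log^4 2k)$-approximation.
\end{theorem}

Finally, in Section~\ref{sec:uniform}, we return to unit travel times and linear utilities. There, we give the exact value and an optimal strategy for all $k$ and all target values.

\subsubsection*{Related Work}

The closest earlier work, besides~\cite{KST}, is that of Kempe and Klein~\cite{KK}. They state an $O(\log n)$ guarantee for one defender with linear utilities in a general metric, and ask whether a constant is possible for the underlying weighted tour problems. Their strategy follows a periodic tour and never waits. Such tours are not competitive with defenders who may wait (Remark~\ref{rem:gap}), and we do not use their reduction. Yang et al.~\cite{Yang} study a related game through a tradeoff between reward and entropy. Frisch, Hann-Caruthers and Vahidi Ferdowsi~\cite{FHV} answered the combinatorial question of~\cite{KST}, by constructing deterministic $2$-quasi-regular sequences.

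Another line of work seeks deterministic schedules that minimize the longest weighted absence, for one agent~\cite{AFS} or several~\cite{Afshani,CHK}. That objective can exceed the value of our game by an unbounded factor, already with two targets (Remark~\ref{rem:gap}). Patrolling games with prescribed or random attack durations are studied in~\cite{AMP,Lin}, and the average objective for one agent in~\cite{TTM}.

Several of our tools are borrowed. Allocating agents down a tree of clusters is familiar from the $k$-server problem~\cite{BBMN}. Tours come from the arborescence packing theorem of Bang-Jensen, Frank and Jackson~\cite{BFJ}, which Post and Swamy~\cite{PS} made efficient and applied to latency problems. We select anchors by Plesn\'ik's greedy rule~\cite{Plesnik}, and use the ellipsoid method in the ``round-or-cut'' manner of~\cite{CFLP,ASS}. The recursion in Lemma~\ref{lem:hit} is in the spirit of Lyons's estimate for percolation on trees~\cite{Lyons}. Section~\ref{sec:uniform} relies on two lemmas of~\cite{KST}.

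\section{Preliminaries}\label{sec:prelim}

The set $X$ of $n>k$ targets carries a rational metric $d$. We scale time so that the smallest distance is $1$, and write $D$ for the largest. Targets of utility zero are discarded. The concave utilities satisfy
\begin{equation}\label{eq:concave}
u_v(t)\le u_v(\lambda t)\le\lambda u_v(t)\qquad\text{for all }\lambda\ge1.
\end{equation}

A \emph{schedule} specifies, for each defender and each time $s\ge0$, whether she is in transit or which target she is at. If she is at $v$ at time $s$ and at $v'$ at time $s'$, then $|s-s'|\ge d(v,v')$. A \emph{strategy} $\Lambda$ is a random schedule. It is \emph{stationary} if its distribution is invariant under time shifts. We write
\[
\miss_\Lambda(v,t)=\sup_{s\ge0}\Pr[v\text{ is not visited during }[s,s+t]],\qquad
U(\Lambda)=\sup_{v,\,t>0}u_v(t)\miss_\Lambda(v,t).
\]
The value of the game is $\OPT=\inf_\Lambda U(\Lambda)$. To \emph{compute} a strategy means to output a description from which the random schedule can be generated online, in polynomial time per step.

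\subsection{Anchors and Clusters}

\begin{lemma}\label{lem:anchors}
Given radii $r_v\in[0,\infty]$, one can efficiently find a non-empty set $A\subseteq X$ with $d(v,A)\le2r_v$ for all $v$, and with the following property. If $\gamma\in(0,1]$, and some strategy has $\miss(v,r_v)\le1-\gamma$ whenever $r_v<\infty$, then $|A|\le k/\gamma$.
\end{lemma}

\begin{proof}
If no radius is finite, take any one target. Otherwise, scan the targets of finite radius by non-decreasing $r_v$, and add $v$ if $d(v,A)>2r_v$. Distinct $v,v'\in A$ are more than $\max(r_v,r_{v'})$ apart. Hence, for each defender, there is at most one $v\in A$ that she visits during $[0,r_v]$. Taking expectations gives $\gamma|A|\le k$.
\end{proof}

Our construction takes as parameters a non-empty set $A$ of \emph{anchors}, an integer $a\ge\max(|A|,k)$, an accuracy $\eps\in(0,1]$, and a height $h\ge1$. Fix an integer $b=O(\frac a\eps\log\frac{2a}\eps)$ large enough that
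\begin{equation}\label{eq:b}
b\ge\frac{6a}{\eps}\qquad\text{and}\qquad\Big(1-\frac{\eps}{24k}\Big)^{b-3}\le\frac1{2b}.
\end{equation}
Define
\[
t_j=b^j/8,\qquad L_j=12a\,t_j,\qquad S=84ab,\qquad \tau_j=St_j=7L_{j+1}.
\]
We examine an arbitrary strategy at the scales $t_j$, and run our own at the scales $\tau_j$. We always choose $h$ so that $t_h\ge D$.

For $0\le j\le h$, join two anchors if their distance is at most $4t_j$. The connected components are the \emph{clusters of level $j$}. Clusters at different levels count as different, even if they are equal as sets. They form a tree, whose leaves (level $0$) are the single anchors, and whose root (level $h$) is $A$. A cluster is \emph{branching} if it has at least two children. There are fewer than $a$ branching clusters.

The \emph{base} $o(C)$ is the first anchor of $C$ in a fixed order, so an only child shares the base of its parent. The \emph{reach} of a level-$j$ cluster is $R(C)=\{v:d(v,C)\le2t_j\}$. Reaches at the same level are disjoint, and the reach of a child lies in that of its parent. A leaf reaches only its own anchor. Every point of $R(C)$ is within distance $4at_j=L_j/3$ of $o(C)$.

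\subsection{Tours}

Let $C$ have level $j$. Call a pair $(f,(y_v)_{v\in R(C)})$ \emph{affordable} for $C$ if $0\le y_v\le f$ for all $v$, and there is a circulation $x\ge0$ on the complete digraph on $R(C)$ such that
\begin{itemize}
\item $\sum_e d(e)x_e\le L_jf$, and
\item for each $v\ne o(C)$, the capacities $x$ admit a flow of value $y_v$ from $o(C)$ to $v$.
\end{itemize}
With variables for the circulation and the flows, this is a linear system of polynomial size. We round it with the following known result.

\begin{theorem}[\cite{BFJ,PS}]\label{thm:BFJ}
Let $x\ge0$ be a rational circulation, $o$ a vertex, and $\lambda_v$ the maximum $o$--$v$ flow under the capacities $x$. One can compute in polynomial time a distribution over arborescences rooted at $o$ that contains each arc $e$ with probability at most $x_e$, and each vertex $v$ with probability at least $\min(1,\lambda_v)$.
\end{theorem}

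\begin{lemma}\label{lem:tours}
If $(f,y)$ is affordable for $C$ and $f>0$, then one can efficiently compute a distribution over closed walks from $o(C)$ of length at most $3L_j$ that visits each $v\in R(C)$ with probability at least $y_v/(2f)$.
\end{lemma}

\begin{proof}
Apply Theorem~\ref{thm:BFJ} to $x/f$, and double the arborescence. This gives a random closed walk of expected length at most $2L_j$ that visits $v$ with probability at least $y_v/f$. The targets on a walk of length $\ell$ are covered by at most $1+\ell/(2L_j)$ subwalks of length at most $2L_j$. In expectation, there are at most two. Give each subwalk half the probability of its walk, and connect both of its ends to $o(C)$. Put any remaining probability on the walk that stays at $o(C)$.
\end{proof}

\section{Simulating a Strategy, and the Attacker's Response}\label{sec:response}

In this section, we state the main technical theorem, and derive Theorems~\ref{thm:main}--\ref{thm:avg} from it. The \emph{profile} of a strategy $\Lambda$ is the vector, indexed by $v\in X$ and $0\le j\le h$, with entries
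\[
\mu^\Lambda_{v,j}=\begin{cases}\miss_\Lambda(v,t_j)&\text{if }d(v,A)\le t_j,\\ 1&\text{otherwise.}\end{cases}
\]
A \emph{monotone system} is a list of rational inequalities $\sum_{v,j}c_{v,j}\mu_{v,j}\le\gamma$ with all $c_{v,j}\ge0$.

\begin{theorem}\label{thm:sim}
Given a monotone system, one can, in time polynomial in the input size, $h$ and $a/\eps$, either correctly report that no profile satisfies it, or compute a solution $\mu$ with entries in $[0,1]$ and a stationary strategy with the following property. Define
\begin{equation}\label{eq:q}
q_{v,0}=\mu_{v,0},\qquad q_{v,j}=(1+\eps)\mu_{v,j-1}+\frac{q_{v,j-1}}{2b}.
\end{equation}
Then, for every target $v$:
\begin{enumerate}
\item[(a)] $\miss(v,t)\le(1+\eps)q_{v,0}$ for all $t\ge0$;
\item[(b)] $\miss(v,2\tau_{j+1})\le(1+\eps)q_{v,j}$ for all $0\le j<h$;
\item[(c)] $\miss(v,(N+1)\tau_h)\le q_{v,h-1}^N$ for all integers $N\ge1$.
\end{enumerate}
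\end{theorem}

We prove Theorem~\ref{thm:sim} in Sections~\ref{sec:plans} and~\ref{sec:schedule}.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Take $\eps=1$ and $a=2k$, so that $b=O(k\log2k)$ and $Sb^3=O(k^5\log^4 2k)$. Given $V>0$, we will either certify that no strategy has $U\le V$, or find one with $U\le64Sb^3V$.

This is enough. During $[0,\frac12]$, at most $k$ targets are visited, so $\OPT\ge\min_vu_v(\frac12)/(k+1)$. Cycling through all targets shows that $\OPT\le\max_vu_v(nD)$. If we start at the lower bound and double $V$ after each failure, we succeed after polynomially many rounds, with $V\le2\,\OPT$.

Choose $h$ so that each $u_v$ is constant on $[t_{h-1},\infty)$ or has $u_v(t_{h-1})\ge32bV$. A polynomially large $h$ suffices. Let $r_v$ be the least of the numbers $t_j/2$, $j\le h$, at which $u_v$ is at least $2V$, or $\infty$ if there is none. Obtain $A$ from Lemma~\ref{lem:anchors}.

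Suppose that $U(\Lambda)\le V$. Then $\miss_\Lambda(v,r_v)\le\frac12$ for all finite $r_v$, so $|A|\le2k$. If $d(v,A)>t_j$, then $r_v>t_j/2$, and so $u_v(t_j)\le2u_v(t_j/2)<4V$. Hence, the profile of $\Lambda$ satisfies the monotone system
\[
u_v(t_j)\,\mu_{v,j}\le4V\qquad\text{for all }v,j.
\]
We may therefore report failure if $|A|>2k$, or if Theorem~\ref{thm:sim} rejects this system.

Otherwise, we obtain a strategy. Fix $v$, and drop it from the notation. We have $u(t_j)q_j\le16bV$ for all $j$. This is clear for $j=0$, and by \eqref{eq:concave}, \eqref{eq:q} and induction,
\[
u(t_j)q_j\le b\,u(t_{j-1})\Big(2\mu_{j-1}+\frac{q_{j-1}}{2b}\Big)\le8bV+8bV.
\]
Now consider an attack of duration $t$.
\begin{itemize}
\item If $t\le2\tau_1$, then by (a), it yields at most $2Sb\,u(t_0)\cdot2q_0\le64Sb^2V$.
\item If $2\tau_{j+1}\le t\le2\tau_{j+2}$ with $0\le j\le h-2$, then by (b), it yields at most $2Sb^2u(t_j)\cdot2q_j\le64Sb^3V$.
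\item If $t\ge2\tau_h$ and $u$ is constant on $[t_{h-1},\infty)$, then by (b), it yields at most $32bV$.
\item In the remaining case, $q_{h-1}\le\frac12$, and $(N+1)\tau_h\le t<(N+2)\tau_h$ for some $N\ge1$. By (c), the attack yields at most $(N+2)Sb\,u(t_{h-1})\,q_{h-1}2^{1-N}\le48Sb^2V$.\qedhere
\end{itemize}
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:req}]
We obtain error $4\eps$, which suffices after rescaling $\eps$. Discard the requirements with $\phi>1-\eps$. Let $r_v$ be the least $t$ in a remaining requirement for $v$, or $\infty$. Apply Lemma~\ref{lem:anchors}, report failure if $|A|>k/\eps$, and put $a=\lceil k/\eps\rceil$.

For each remaining requirement $(v,t,\phi)$, let $j\ge0$ be least with $t_j\ge2t$, and impose $\mu_{v,j}\le\phi$. Since $d(v,A)\le2t\le t_j$, the profile of any strategy that meets the requirement satisfies this inequality. Take $h\ge j+2$ for all these $j$, and apply Theorem~\ref{thm:sim}.

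If $j=0$, the requirement is met up to $\eps$, by (a). Otherwise, $t>t_{j-1}/2$, so $2\tau_{j+2}\le Kt$ for $K=4Sb^3$. By \eqref{eq:q}, all $q_{v,i}$ are at most $3$. Hence, (b) gives
\[
\miss(v,Kt)\le(1+\eps)\Big((1+\eps)\phi+\frac3{2b}\Big)\le\phi+4\eps.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:avg}]
For a stationary strategy, $\E[W_v]=\int_0^\infty\miss(v,t)\,dt$. The optimum lies between $\min_v\alpha_v/(2k+2)$ and $nD\sum_v\alpha_v$, so we can again search for it by doubling. Suppose that $\Lambda$ has cost at most $V$.

The first targets visited by the $k$ defenders form a set within distance $W_v$ of each $v$. A constant-factor approximation for weighted $k$-median~\cite{CGTS} therefore finds $A$ with $|A|\le k$ and $\sum_v\alpha_vd(v,A)=O(V)$. Take $a=k$ and $\eps=1$. Since the $t_j$ grow geometrically,
$\sum_jt_j\mu^\Lambda_{v,j}\le2\E[W_v]+2d(v,A)$.
So the profile of $\Lambda$ satisfies $\sum_{v,j}\alpha_vt_j\mu_{v,j}\le cV$ for a known absolute constant $c$.

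Apply Theorem~\ref{thm:sim} to this inequality, with $h$ so large that $\alpha_vt_{h-1}\ge12bcV$ for all $v$. Multiplying \eqref{eq:q} by $t_j$ and summing gives $\sum_jt_jq_{v,j}\le6b\sum_jt_j\mu_{v,j}$. In particular, $q_{v,h-1}\le\frac12$. Integrating (a)--(c) bounds the expected waiting time at $v$ by $O(Sb^2)\sum_jt_jq_{v,j}$. The total cost is $O(Sb^3V)$.
\end{proof}

\section{A Relaxation for the Defenders}\label{sec:plans}

In this section, we define \emph{plans}, which are short summaries of strategies, and show how to find a good one.

A \emph{rule} $\rho$ assigns a number $\rho(C',m)\in\{0,\dots,m\}$ to each non-root cluster $C'$ and each $m\in\{0,\dots,k\}$. It is the number of defenders that $C'$ ordinarily receives when its parent has $m$. We require that $\rho(C',m)=m$ if $C'$ is an only child.

A \emph{split} of $m$ at a non-leaf cluster $C$ is a vector $\omega$ of non-negative integers, indexed by the children of $C$, with sum at most $m$. It is \emph{routine} if its sum is exactly $m$, and $\omega_{C'}=\rho(C',m)$ for every child $C'$. There is at most one routine split of $m$.

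A \emph{state} of $C$ is a pair $\sigma=(B,m_0)$, where $B$ is $C$ or an ancestor of $C$, and $0\le m_0\le k$. It records that $B$ has $m_0$ defenders, and that all splits from $B$ down to $C$ are routine. The \emph{count} of $\sigma$ at $C$ is obtained by starting with $m_0$ at $B$, and applying $\rho$ along the path to $C$. If $\omega$ is a split of this count, the \emph{successor} of $(\sigma,\omega)$ at a child $C'$ is the state
\[
\begin{cases}\sigma&\text{if $\omega$ is routine,}\\(C',\omega_{C'})&\text{otherwise.}\end{cases}
\]
In both cases, its count at $C'$ is $\omega_{C'}$.

A \emph{$\rho$-plan} consists of non-negative numbers $p(C,\sigma)$ and $w_v(C,\sigma)$ for all clusters, and $p(C,\sigma,\omega)$ and $y_v(C,\sigma)$ for non-leaf clusters. Here, $v\in R(C)$, and $\omega$ ranges over the splits of the count of $\sigma$. Let $f(C,\sigma)$ be the sum of $p(C,\sigma,\omega)$ over the non-routine $\omega$. The numbers must satisfy the following constraints.
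\begin{enumerate}
\item[(P1)] At the root, $p$ is the point mass on the state $(\text{root},k)$. For non-leaf $C$, we have $p(C,\sigma)=\sum_\omega p(C,\sigma,\omega)$. For each child $C'$ of $C$, the number $p(C',\sigma')$ is the sum of $p(C,\sigma,\omega)$ over the pairs whose successor at $C'$ is $\sigma'$.
\item[(P2)] The pair $(p(C,\sigma),w(C,\sigma))$ is affordable for $C$. For non-leaf $C$, so is $(f(C,\sigma),y(C,\sigma))$.
\item[(P3)] If $C$ is a leaf and $\sigma$ has count $0$, then $w_v(C,\sigma)=0$. If $C$ is not a leaf, then
\[
w_v(C,\sigma)\le b\,\big(y_v(C,\sigma)+w_v(C',\sigma)\big),
\]
where $C'$ is the child with $v\in R(C')$. The last term is omitted if there is no such child.
\end{enumerate}

The \emph{profile} of a plan has $\mu_{v,j}=1-\sum_\sigma w_v(C,\sigma)$ if some level-$j$ cluster $C$ has $d(v,C)\le t_j$, and $\mu_{v,j}=1$ otherwise. Its \emph{statistics} are the numbers
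\[
\xi(C',m,m')=\sum_{\sigma\text{ of count }m}\ \sum_{\omega:\,\omega_{C'}=m'}p(C,\sigma,\omega),\qquad 0\le m'\le m\le k,
\]
for the children $C'$ of branching clusters $C$. A $\rho$-plan is \emph{consistent} if $\rho(C',m)$ maximizes $\xi(C',m,\cdot)$ for all such $C'$ and all $m$.

\begin{proposition}\label{prop:find}
Given a monotone system, one can in polynomial time either correctly report that no strategy's profile satisfies it, or find a rule and a consistent plan whose profile does.
\end{proposition}

We first show that a strategy yields a plan under \emph{every} rule, always with the same statistics.

\begin{lemma}\label{lem:relax}
For each strategy $\Lambda$, there is a vector $\xi$ such that for every rule $\rho$, some $\rho$-plan has statistics $\xi$ and profile at most $\mu^\Lambda$.
\end{lemma}

\begin{proof}
Draw a schedule from $\Lambda$. Independently, let $I_h=[0,t_h]$, and let $I_{j-1}$ be a uniformly random one of the $b$ closed intervals of length $t_{j-1}$ that make up $I_j$. Call a defender a \emph{member} of a level-$j$ cluster $C$ if, during $I_j$, she visits a target within distance $t_j$ of $C$. By convention, all defenders are members of the root. Let $N(C)$ be the number of members.

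The targets that one defender visits during $I_j$ are within distance $t_j$ of each other. So a member of $C$ visits only targets in $R(C)$ during $I_j$, and is not a member of any other cluster of that level. A member of a child is a member of its parent. Thus, the numbers $N(C')$ of the children form a split of $N(C)$.

Given $\rho$, assign the state $(\text{root},k)$ to the root, and pass successors down the tree according to these splits. The state of $C$ has count $N(C)$. This state, and the set of members of $C$, are determined by the schedule and $I_j$. Define
\begin{align*}
p(C,\sigma)&=\Pr[C\text{ has state }\sigma],\\
p(C,\sigma,\omega)&=\Pr[C\text{ has state }\sigma\text{ and split }\omega],\\
w_v(C,\sigma)&=\Pr[C\text{ has state }\sigma\text{, and a member of $C$ visits $v$ during }I_j],\\
y_v(C,\sigma)&=\Pr[C\text{ has state $\sigma$ and a non-routine split,}\\
&\hspace{5em}\text{and a member of $C$ visits $v$ during }I_{j-1}].
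\end{align*}
Constraint (P1) is immediate.

For (P2), note that $C$ has a spanning tree of length at most $4at_j$. The targets visited by one member during $I_j$ lie on a path of length at most $t_j$, which can be joined to $C$ by an edge of length at most $t_j$. Doubling all of these edges gives a closed walk from $o(C)$, within $R(C)$, through all targets visited by members during $I_j$. Its length is at most $(8a+4k)t_j\le L_j$. Multiply its vector of arc counts by the indicator of the event defining $p(C,\sigma)$, or $f(C,\sigma)$. The expectation is the required circulation.

For (P3), condition on the schedule and $I_j$. If a member visits $v$ during $I_j$, then with probability at least $1/b$, she does so during $I_{j-1}$. If the split is not routine, this visit is counted in $y_v(C,\sigma)$. If the split is routine, its sum is $N(C)$, so she is a member of some child. That child has $v$ in its reach and has state $\sigma$, so the visit is counted in $w_v(C',\sigma)$. The condition for leaves is clear.

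If $d(v,C)\le t_j$, then anyone who visits $v$ during $I_j$ is a member of $C$. So $\mu_{v,j}$ is the probability that $v$ is not visited during $I_j$, which is at most $\miss_\Lambda(v,t_j)$. Finally, $\xi(C',m,m')=\Pr[N(C)=m,\,N(C')=m']$ does not depend on $\rho$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:find}]
Let $\mathcal K_\rho$ be the set of statistics of the $\rho$-plans whose profile satisfies the system. It is a bounded projection of a polyhedron with a description of polynomial size (see Appendix~\ref{app}). Let $\mathcal K=\bigcap_\rho\mathcal K_\rho$. This polytope is defined by inequalities of polynomial encoding length. By Lemma~\ref{lem:relax}, it is non-empty if some strategy's profile satisfies the system.

Given a rational point $\xi$, choose a rule $\rho$ in which each $\rho(C',m)$ maximizes $\xi(C',m,\cdot)$, and test by linear programming whether $\xi\in\mathcal K_\rho$. If so, we have a consistent plan, and stop. If not, duality gives an inequality that separates $\xi$ from $\mathcal K_\rho$, and hence from $\mathcal K$.

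Run the ellipsoid method~\cite{GLS} on $\mathcal K$, with this test as the separation oracle. Unless we stop early, all answers are correct. The method then ends in polynomial time, either reporting that $\mathcal K$ is empty or producing a point of $\mathcal K$. Such a point passes the test.
\end{proof}

\section{Scheduling from a Plan}\label{sec:schedule}

In this section, we prove the following. Together with Proposition~\ref{prop:find}, it implies Theorem~\ref{thm:sim}.

\begin{proposition}\label{prop:run}
From a consistent plan with profile $\mu$, one can compute a stationary strategy for $k$ defenders that satisfies (a)--(c) of Theorem~\ref{thm:sim}.
\end{proposition}

A cluster of level $j$ works in \emph{steps} $[i\tau_j,(i+1)\tau_j]$, $i\in\mathbb Z$. Each step contains $b$ steps of each child, which we call its \emph{substeps}. In each step, the cluster has a state, and holds as many defenders as the count of that state. The root always has state $(\text{root},k)$. A leaf keeps its defenders at its anchor. Every other cluster follows Algorithm~\ref{alg}, with fresh randomness for each draw. By (P1), only states with $p(C,\sigma)>0$ occur.

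\begin{algorithm}[htb]
\caption{One step of a non-leaf cluster $C$, in a state $\sigma$ of count $m$\label{alg}}
\begin{algorithmic}[1]
\STATE Draw a split $\omega$ with probability $p(C,\sigma,\omega)/p(C,\sigma)$. For each child, the successor of $(\sigma,\omega)$ is this step's \emph{proposal}.
\IF{$C$ is not branching}
\STATE Put $\tilde\omega=\omega$. Give the child the proposal in all substeps.
\ELSE
\STATE Draw a second pair $(\tilde\sigma,\tilde\omega)$, among those in which $\tilde\sigma$ has count $m$, with probability proportional to $p(C,\tilde\sigma,\tilde\omega)$.
\STATE In the first substep, give each child a state of least count among this step's proposal, the previous step's proposal, and the successor of $(\tilde\sigma,\tilde\omega)$.
\STATE In the last substep, give each child a state of least count among this step's proposal and the next step's proposal.
\STATE In all other substeps, give each child the proposal.
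\ENDIF
\IF{$\omega$ is not routine and $\sum_{C'}\min(\omega_{C'},\tilde\omega_{C'})<m$}
\STATE During the first substep, let one defender walk two tours, drawn according to Lemma~\ref{lem:tours} for $(f(C,\sigma),y(C,\sigma))$ and for $(p(C,\sigma),w(C,\sigma))$.
\ENDIF
\end{algorithmic}
\end{algorithm}

Ties are broken in the order listed. The distribution of this process is invariant under a shift by $\tau_h$. Shifting it by a uniformly random time in $[0,\tau_h)$, and keeping the non-negative times, gives our stationary strategy.

\subsection{Moving the Defenders}

\begin{lemma}\label{lem:valid}
The process can be carried out by $k$ defenders of unit speed.
\end{lemma}

\begin{proof}
We show by induction on the level $j$ that a cluster $C$ can do its own work and that of its descendants, while receiving and giving up defenders only at $o(C)$, and only between steps. This is clear for leaves.

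For a non-leaf $C$, consider two consecutive steps with counts $m,m^+$ and splits $\omega,\omega^+$. We arrange that at the end of a step, all defenders of $C$ not held by a child are at $o(C)$.

If $C$ has one child, then that child also exchanges defenders at $o(C)$. It keeps $\min(\omega,\omega^+)\le m^+$ of them across the boundary, and all others are at $o(C)$, so all exchanges can be made. Tours are called for only if the child does not hold every defender. They take time at most $6L_j<\tau_{j-1}$.

If $C$ is branching, its children hold $\sum_{C'}\min(\omega_{C'},\omega^+_{C'})\le m^+$ defenders just before the boundary. So enough defenders are at $o(C)$ for $C$ to give up. At the boundary, no child's count increases. During the first substep, the children hold at most $\sum_{C'}\min(\omega^+_{C'},\tilde\omega^+_{C'})$ defenders, so one is available if tours are called for. The defenders not held by children walk to $o(C)$, and one of them makes the tours. Then as many as are needed to complete the split $\omega^+$ walk to the children's bases. This takes time at most $L_j/3+6L_j+L_j/3<\tau_{j-1}$. The defenders released at the start of the last substep return to $o(C)$ during that substep.
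\end{proof}

The first and last substeps favor states with few defenders. The next lemma shows that this distortion stays small, however many levels there are.

\begin{lemma}\label{lem:law}
In a uniformly random step within $[0,\tau_h]$, a cluster $C$ has state $\sigma$ with probability at most $(1+\eps)p(C,\sigma)$.
\end{lemma}

\begin{proof}
Suppose that the bound holds for $C$ with a factor $\gamma$ in place of $1+\eps$. At the root, $\gamma=1$. In a random step, the distribution of $(\sigma,\omega)$ is then at most $\gamma p(C,\cdot,\cdot)$. So is that of $(\tilde\sigma,\tilde\omega)$, because it is drawn from $p$ conditioned on the count. By (P1), the distribution of either successor at a child $C'$ is at most $\gamma p(C',\cdot)$.

An only child thus inherits the factor $\gamma$. If $C$ is branching, each proposal is used in at most $b+2$ substeps, and each successor of $(\tilde\sigma,\tilde\omega)$ in at most one. So the factor for the children is at most $(1+3/b)\gamma$. There are fewer than $a$ branching clusters, and $(1+3/b)^a\le e^{\eps/2}\le1+\eps$.
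\end{proof}

The next lemma is the only place where we use consistency.

\begin{lemma}\label{lem:spare}
Conditioned on any state and any non-routine split $\omega$, the tours are made with probability at least $1/(k+1)$.
\end{lemma}

\begin{proof}
If $\omega$ has sum less than $m$, they are always made. Otherwise, $C$ is branching, and $\omega_{C'}\ne\rho(C',m)$ for some child $C'$. The distribution of $\tilde\omega_{C'}$ is proportional to $\xi(C',m,\cdot)$. By consistency, $\tilde\omega_{C'}=\rho(C',m)$ with probability at least $1/(k+1)$. In that case, $\tilde\omega\ne\omega$. Since $\tilde\omega$ has sum at most $m$, it is smaller than $\omega$ in some coordinate.
\end{proof}

\subsection{The Probability of a Visit}

Fix a target $v$, and consider the clusters that have $v$ in their reach. Call a substep \emph{plain} unless it is the first or last substep in a step of a branching cluster. A step of a leaf \emph{succeeds} if its count is positive. A step of any other cluster \emph{succeeds} if one of its tours visits $v$, or if the child that reaches $v$ (if any) succeeds in a plain substep. During a successful step, $v$ is visited.

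Success depends only on the state, and on the draws made by the cluster and its descendants within the step. So, conditioned on all draws of the proper ancestors of $C$, the steps of $C$ succeed independently, each with a probability $g(C,\sigma)$ determined by its state. Write
\[
z(C,\sigma)=\frac{w_v(C,\sigma)}{p(C,\sigma)}\in[0,1],\qquad Q(C,\sigma)=(1-g(C,\sigma))^{b-2}.
\]

\begin{lemma}\label{lem:hit}
$1-Q(C,\sigma)\ge z(C,\sigma)/(12k)$.
\end{lemma}

\begin{proof}
Put $H=1-(1-g)^b$, $\theta=1-2/b$ and $\kappa=1/(2k+2)$. We use two elementary inequalities:
\begin{equation}\label{eq:elem}
H\ge\frac{bg}{1+bg},\qquad 1-Q\ge\theta H.
\end{equation}
The first holds because $(1-g)^b\le e^{-bg}\le1/(1+bg)$. The second holds because $1-(1-g)^r$ is concave in $r$.

Let $M_C=\kappa^{-1}\theta^{-r}$, where $r$ is the number of branching clusters among $C$ and its descendants that reach $v$. We prove by induction on the level that
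\begin{equation}\label{eq:H}
H(C,\sigma)\ge\frac{z(C,\sigma)}{M_C+2z(C,\sigma)}.
\end{equation}
This implies the lemma. Indeed, $\theta\ge\theta^a\ge1-2a/b\ge\frac23$, so $M_C+2\le3k+5\le8k$, and $1-Q\ge\frac23\cdot\frac z{8k}$.

At a leaf, $z>0$ forces a positive count by (P3), and then $H=1$.

For a non-leaf $C$, let $F=f(C,\sigma)/p(C,\sigma)$ and $Y=y_v(C,\sigma)/p(C,\sigma)$. By Lemmas~\ref{lem:tours} and~\ref{lem:spare}, the first tour is made and visits $v$ with probability at least $\kappa Y$. The second is made and visits $v$ with probability at least $\kappa Fz$. We distinguish two cases.
\begin{enumerate}
\item If $F\ge\frac12$, the second tour gives $bg\ge\kappa z$. By \eqref{eq:elem}, $H\ge z/(\kappa^{-1}+z)$, which implies \eqref{eq:H}.
\item If $F<\frac12$, let $C'$ be the child that reaches $v$, and put $z'=z(C',\sigma)$ and $H'=H(C',\sigma)$. If there is no such child, put $z'=H'=0$. A child has state $\sigma$ only as the successor of $\sigma$ under the routine split. So $p(C',\sigma)=(1-F)p(C,\sigma)$, and (P3) reads
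\[
z\le x:=b\,\big(Y+(1-F)z'\big).
\]
Since $F<\frac12$, we also have $z'\le2x/b$. Let $\theta_C=\theta$ if $C$ is branching, and $\theta_C=1$ otherwise. Put $M'=\theta_CM_C\ge\kappa^{-1}$. By induction, $H'\ge z'/(M'+4x/b)$.

If the split is routine, some plain substep succeeds with probability at least $\theta_CH'$. Tours are made only when the split is not routine, so the two contributions add:
\[
bg\ \ge\ b\,\big(\kappa Y+\theta_C(1-F)H'\big)\ \ge\ \frac{\theta_C\,x}{M'+4x/b}\ \ge\ \frac{x}{M_C+x}.
\]
The last step uses $\theta_Cb\ge b-2\ge4$. By \eqref{eq:elem}, $H\ge x/(M_C+2x)\ge z/(M_C+2z)$.\qedhere
\end{enumerate}
\end{proof}

Lemma~\ref{lem:hit} promises a visit only with probability of order $1/k$, whereas the plan may miss $v$ very rarely. We close this gap by using the independence of the steps at every level. If $d(v,A)\le t_j$, let $C_j$ be the level-$j$ cluster within distance $t_j$ of $v$, and put $Q_j=\sum_\sigma p(C_j,\sigma)Q(C_j,\sigma)$.

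\begin{lemma}\label{lem:amplify}
Suppose that $d(v,A)\le t_j$. Then $Q_j\le q_{v,j}$. If $j<h$, a step of $C_{j+1}$ whose state is distributed as $p(C_{j+1},\cdot)$ fails with probability at most $Q_j$.
\end{lemma}

\begin{proof}
Let $j<h$, and note that $C_j$ is a child of $C_{j+1}$. Fix a state $\sigma$ of $C_{j+1}$, and let $\sigma'$ be the random proposal for $C_j$. Put $\eta(\sigma)=\E[Q(C_j,\sigma')]$ and $\bar z(\sigma)=\E[z(C_j,\sigma')]$. There are at least $b-2$ plain substeps, so
\[
1-g(C_{j+1},\sigma)\le\eta(\sigma).
\]
By (P1), the averages of $\eta$ and $1-\bar z$ under $p(C_{j+1},\cdot)$ are $Q_j$ and $\mu_{v,j}$. This proves the second claim.

If $\bar z(\sigma)\ge\eps/2$, then $\eta(\sigma)\le1-\eps/(24k)$ by Lemma~\ref{lem:hit}. By \eqref{eq:b}, we get $Q(C_{j+1},\sigma)\le\eta(\sigma)^{b-2}\le\eta(\sigma)/(2b)$. If $\bar z(\sigma)<\eps/2$, then $Q(C_{j+1},\sigma)\le1\le(1+\eps)(1-\bar z(\sigma))$. Averaging the sum of the two bounds gives
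\[
Q_{j+1}\le(1+\eps)\mu_{v,j}+\frac{Q_j}{2b}.
\]
This is the recursion \eqref{eq:q}, so it remains to check the least $j$ with $d(v,A)\le t_j$. If $j\ge1$, then $\mu_{v,j-1}=1$, and $q_{v,j}\ge1$. If $j=0$, then $Q_0$ is the total weight of the states of count $0$, which is at most $\mu_{v,0}$ by (P2) and (P3).
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:run}]
The strategy is valid by Lemma~\ref{lem:valid}. If $d(v,A)>t_j$, then $q_{v,j}\ge1$, and the claims involving $q_{v,j}$ are trivial. So assume that the clusters used below exist.

Because of the random shift, the level-$0$ step containing a given time is uniformly distributed modulo $\tau_h$. By Lemma~\ref{lem:law}, the leaf $C_0=\{v\}$ has count $0$ in this step with probability at most $(1+\eps)Q_0$. This gives (a).

An interval of length $2\tau_{j+1}$ contains a whole step of $C_{j+1}$, and the first such step is again uniformly distributed modulo $\tau_h$. By Lemmas~\ref{lem:law} and~\ref{lem:amplify}, it fails with probability at most $(1+\eps)q_{v,j}$. This gives (b).

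An interval of length $(N+1)\tau_h$ contains $N$ steps of the root. They fail independently, each with probability at most $q_{v,h-1}$. This gives (c).
\end{proof}

\section{Optimal Schedules for Unit Travel Times}\label{sec:uniform}

In this section, all distances are $1$, and $u_v(t)=\alpha_vt$ with arbitrary $\alpha_v>0$. Define
\[
c(x)=\begin{cases}1-x&\text{if }0<x\le\frac12,\\ 1/(4x)&\text{if }x\ge\frac12.\end{cases}
\]
This function is continuous, and decreases strictly from $1$ to $0$. We show that $c(V/\alpha_v)$ is exactly the share of one defender's time needed to hold the attacker to $V$ at target $v$.

\begin{theorem}\label{thm:uniform}
The value of the game with $k<n$ defenders is the unique $V$ with $\sum_vc(V/\alpha_v)=k$. It is attained by a mixture of periodic schedules.
\end{theorem}

\begin{proof}
Put $\pi_v=c(V/\alpha_v)\in(0,1)$. Then $V=\alpha_v/(4\pi_v)$ if $\pi_v\le\frac12$, and $V=\alpha_v(1-\pi_v)$ otherwise.

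For the lower bound, fix a strategy and a large $T$. Let $\ell_v(t)$ be the measure of the set of real $s$ such that $v$ is visited during $[s,s+t]\cap[0,T]$. Each gap between visits contributes the minimum of its length and $t$, so $\ell_v$ is concave on $t>0$. It is also non-negative, so $\ell_v(t)\le t\,\ell_v(1)$ for $t\ge1$. In an interval of length less than $1$, at most $k$ targets are visited. By continuity, $\sum_v\ell_v(1)\le k(T+1)$, so some $v$ has $\E[\ell_v(1)]\le\pi_v(T+1)$.

Attack this target for $t=\max(1,1/(2\pi_v))$ time units, from a uniformly random start in $[0,T-t]$. The attack is interrupted with probability at most $t\pi_v(T+1)/(T-t)$. As $T\to\infty$, the resulting bound on the attacker's utility tends to $\alpha_vt(1-\pi_vt)=V$, whichever target was chosen.

For the upper bound, let $G_v\ge1$ be the power of two with $1/(2G_v)\le\pi_v<1/G_v$. We use two facts from~\cite{KST}.
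\begin{itemize}
\item By their Lemma 4.3, applied to $\pi/k$, there is a random vector $\pi'$ with mean $\pi$ and sum $k$, such that each $\pi'_v$ lies in $[1/(2G_v),1/G_v]$, and all but at most one are endpoints of their intervals.
\item By their Lemma 4.5, any subset of these $\pi'_v$ with sum $1$ gives the frequencies of a periodic sequence in which consecutive occurrences of $v$ are always $G_v$ or $2G_v$ apart.
\end{itemize}
Hand out the entries of $\pi'$ that are powers of two in non-increasing order, moving to the next defender when the current one's total is $1$. No total overshoots, since it is always a multiple of the next entry. The remaining entry, if there is one, completes the last defender's total. Each defender follows the periodic sequence for her targets, one entry per time unit, with a uniformly random shift. When a target occurs twice in a row, she stays there.

Fix $v$, and write $G=G_v$. Let $\lambda_1$ and $\lambda_2$ be the expected numbers of gaps of length $G$ and $2G$ per unit of time. Then $\lambda_1+\lambda_2=\pi_v$ and $G\lambda_1+2G\lambda_2=1$. An attack of duration $t$ yields at most
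\[
\alpha_vt\,\big(\lambda_1(G-t)_++\lambda_2(2G-t)_+\big).
\]
This is non-increasing for $t\ge G$. For $t\le G$, it equals $\alpha_vt(1-\pi_vt)\le\alpha_v/(4\pi_v)$, which settles the case $\pi_v\le\frac12$. If $\pi_v>\frac12$, then $G=1$ and $\lambda_2=1-\pi_v$. The defender spends the gaps of length $1$ at $v$, so the attack yields only $\alpha_v(1-\pi_v)\,t(2-t)_+\le V$.
\end{proof}

\begin{remark}\label{rem:gap}
For one defender, $\sum_v\alpha_v=1$ and a dominant target with $\alpha_1>\frac12$, the value is $\frac12\sqrt{\alpha_1(1-\alpha_1)}$, which tends to $0$ as $\alpha_1\to1$. A deterministic schedule of finite value must leave target $1$ at some point, and so concedes at least $\alpha_1$. A tour that never waits concedes at least $\alpha_1/4$ to an attack of duration $\frac12$, even if it is randomized. Neither kind of strategy has a bounded approximation ratio.
\end{remark}

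\section{Future Work}

The main remaining question is whether Theorem~\ref{thm:main} holds with a ratio independent of $k$. Our argument loses factors of $k$ in several places. A cluster can be a long chain of anchors, one free defender repeats the work of a whole cluster, and every branching cluster distorts the distribution of states. Removing these losses seems to require treating a non-routine split as a local event within its cluster. Even for one defender, the best constant is unknown.

In Theorem~\ref{thm:req}, it would be interesting to remove the error $\eps$ while keeping $K$ bounded. Finally, our attacker does not see the realized schedule, and our strategies depend on this, since they make rare long trips. An attacker who watches the defenders, as in~\cite{BGA}, calls for a different relaxation.

\appendix
\section{Computational Considerations}\label{app}

There are at most $n(h+1)$ clusters, each with at most $(h+1)(k+1)$ states. The only variables of a plan that are too numerous are the $p(C,\sigma,\omega)$. We replace them by flows.

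Fix $C$, with children $C'_1,\dots,C'_r$, and a state of count $m$. Form a layered digraph with nodes $(i,\ell,\delta)$, for $0\le i\le r$, $0\le\ell\le m$ and $\delta\in\{0,1\}$. For each $m'\le m-\ell$, an arc labeled $m'$ leads from $(i-1,\ell,\delta)$ to $(i,\ell+m',\delta')$. Here, $\delta'=0$ exactly when $\delta=0$ and $m'=\rho(C'_i,m)$. Splits correspond to paths from $(0,0,0)$ to layer $r$. The routine split, if it exists, is the only path that ends at $(r,m,0)$.

Keep one variable for the routine split. Replace the others by a flow of value $f(C,\sigma)$ from $(0,0,0)$ to the other nodes of layer $r$. The constraints and statistics use the non-routine splits only through their total weight, and through the total weight of those with a given entry $\omega_{C'_i}=m'$. Both are linear in the flow. Conversely, a path decomposition of the flow recovers the $p(C,\sigma,\omega)$, with polynomial support. Hence, $\rho$-plans are described by a linear system of polynomial size, and all distributions in Algorithm~\ref{alg} can be listed explicitly.

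The states of a cluster in two consecutive steps depend on at most two consecutive steps of its parent, and hence of each ancestor. The schedule can therefore be generated online, storing a constant number of steps per cluster.

\end{document}
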